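\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=5.6in,textheight=8.4in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hol}{\mathcal{H}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Suspensions of rational maps on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a rational map of degree at least two can be suspended to a nonsingular transversely holomorphic foliation of a closed manifold, with no extra holonomy on its Julia set, exactly when it is hyperbolic. Hence every hyperbolic Julia set is the cross-section of an exceptional minimal set. The construction also gives compact leaves with non-solvable holonomy, and transversely holomorphic foliations with all leaves dense on closed simply connected manifolds.
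\end{abstract}

\section{\textmd{Introduction}}

Transversely holomorphic foliations of complex codimension one have Fatou and Julia sets [7, 1], modelled on those of Kleinian groups and rational maps. A finitely generated Kleinian group is in fact a special case, since it is the holonomy of a flat $\PP$-bundle over a closed surface. For a rational map the critical points prevent such a suspension. The construction of Hirsch [10], generalized by Bi\'s, Hurder and Shive [3], allows non-invertible maps, but they must be coverings. The laminations which Lyubich and Minsky [12] attach to a rational map are not closed manifolds, and Asuke [2] treats maps and foliations together by passing to pseudosemigroups. Whether a rational map can be suspended is an instance of Haefliger's problem of realizing pseudogroups on closed manifolds [9], studied in real codimension one by Meigniez [13, 14]. It is also an instance of the problem of prescribing minimal sets, for which few methods are available [11].

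Let $f$ be a rational map with Julia set $J$, and let $\Gamma_f$ be the pseudogroup generated by its injective restrictions. By a \textbf{suspension} of $f$ we mean a nonsingular transversely holomorphic foliation of a closed manifold, with an embedded transversal $\PP$ meeting every leaf, whose holonomy pseudogroup contains $\Gamma_f$ and has the same germs as $\Gamma_f$ at the points of $J$. Equality of the two pseudogroups on the whole sphere is never possible in degree at least two (Remark 1). Our main result decides which maps have suspensions.

\begin{thm}
A rational map of degree at least two has a suspension if and only if it is hyperbolic. In that case it has one in every dimension $m\geq5$.
\end{thm}

Recall that $f$ is hyperbolic if each critical orbit converges to an attracting cycle. The suspensions that we build have the following dynamics.

\begin{cor}
Let $f$ be hyperbolic of degree $d\geq 2$ and let $m\geq5$. Some transversely holomorphic foliation of a closed $m$-manifold has a minimal set with cross-section $J$, and all its other leaves are dense. Unless $f$ is conjugate to $z^{\pm d}$, the foliation is not transversely projective on any neighborhood of this set.
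\end{cor}

These minimal sets therefore do not come from groups of M\"obius transformations. The method applies to algebraic functions as well. Call a holomorphic map or germ \textbf{algebraic} if its graph lies in an algebraic curve of $\PP\times\PP$.

\begin{thm}
Let $m\geq5$.

(a) Any finite set of invertible algebraic germs of $\PP$ lies in the holonomy pseudogroup of a transversely holomorphic foliation with all leaves dense on a closed simply connected $m$-manifold.

(b) Let $G\subset\mathrm{Diff}(\C,0)$ be a finitely generated group of algebraic germs which contains an element $h$ with $|h'(0)|\neq1$. Then $G$ is the holonomy group of a compact leaf of a transversely holomorphic foliation on a closed $m$-manifold.
\end{thm}

In real codimension one, a closed simply connected manifold has no analytic foliation [8], and every foliation of $S^3$ has a compact leaf [17]. Transversely holomorphic flows on $S^3$ have closed orbits, by the classification of Brunella and Ghys [4, 6]. Part (a) shows that simple connectivity forces no compact leaf once $m\geq5$. In part (b) the group need not be solvable.

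The proof of Theorem 1.1 rests on a realization theorem. We represent each generator of a pseudogroup by a family of $1$-handles attached to the leaves. If the generator is defined on only part of the transversal, its family of handles has a free edge. Suppose that along this edge the generator equals a word in generators used away from their edges. Then one foot of the handle can be slid along the word until it lies beside the other foot, and the family continues as a family of trivial handles. The word may involve the generator itself. For a rational map we create such relations by adding holonomy on the Fatou set. Conversely, compactness leaves no room for new holonomy on a parabolic basin, because its space of orbits is a noncompact cylinder.

Section 2 contains the realization theorem and its application to algebraic maps. Section 3 proves Theorem 1.1 and then derives Corollary 1.2 and Theorem 1.3.

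\section{\textmd{Closed systems and their realization}}

From now on a foliation is nonsingular and transversely holomorphic of complex codimension one. It is thus given by local submersions to $\C$ with biholomorphic transition maps. The leaves have dimension $p=m-2$. Subsurfaces have smooth, possibly empty, boundary. A closed Riemann surface may be disconnected.

\begin{defn}
A \textbf{transversal} is a smooth map from a Riemann surface to a foliated manifold whose compositions with the local submersions are local biholomorphisms. It is \textbf{complete} if it meets every leaf.
\end{defn}

We identify a pseudogroup with its set of germs, given the sheaf topology. This topology is Hausdorff by the identity theorem. The next lemma is Haefliger's compact generation property [9].

\begin{lem}
Let $T$ be a closed embedded complete transversal of a foliation on a closed manifold $M$. Then the holonomy pseudogroup on $T$ is generated by a compact set of germs.
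\end{lem}

\begin{proof}
Cover $M$ by finitely many open sets $O_i'$ with $\overline{O_i'}\subset O_i$, where each point of $O_i$ is joined to $T$ by a leafwise path depending smoothly on the point. The endpoints define submersions $q_i:O_i\to T$. Take the germs of their transition maps at the points of $\overline{O_i'}\cap\overline{O_j'}$, and the germs of $q_i|_T$ at the points of $T\cap\overline{O_i'}$.
\end{proof}

We shall often use \textbf{general position}. A transversal remains a transversal when it is perturbed along the leaves. If $p\geq3$, a generic such perturbation of a compact part removes the double points on that part, and its intersections with finitely many other transversals. Indeed, moving a point in the surface accounts for the normal directions and the perturbation accounts for the leaf directions. So the transversality theorem applies, and $2+2<p+2$.

\begin{defn}
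A \textbf{system} on a closed Riemann surface $T$ is a finite family $(E_i,h_i)$, where $E_i\subset T$ is a compact subsurface and $h_i$ is a holomorphic map without critical points from a neighborhood of $E_i$ to $T$. Its pseudogroup is generated by the germs of the $h_i$ at the points of $\Int E_i$.

For holomorphic maps $v,v':V\to T$, write $v\to v'$ or $v'\leftarrow v$ if for some $j$ we have $v(V)\subset\Int E_j$ and $v'=h_j\circ v$. The system is \textbf{closed} if every boundary circle of every $E_i$ has an annular neighborhood $V$ with holomorphic maps
$$v_0=\mathrm{id},\quad v_1,\quad\dots,\quad v_n=h_i\ :\ V\to T$$
such that $v_{k-1}\to v_k$ or $v_{k-1}\leftarrow v_k$ for each $k$. We call $v_0,\dots,v_n$ a \textbf{chain}.
\end{defn}

The germs of the $v_k$ belong to the pseudogroup of the system. In particular the $v_k$ have no critical points.

\begin{thm}
Let $\Gamma$ be the pseudogroup of a closed system on $T$, and let $p\geq3$. Then there is a foliation with oriented leaves on a closed $(p+2)$-manifold which has $T$ as an embedded complete transversal and $\Gamma$ as its holonomy pseudogroup.
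\end{thm}

\begin{proof}
Let $\widehat E$ be the disjoint union of one copy of $T$ for each index $i$, and let $s:\widehat E\to T$ be the projection. Put $E=\bigsqcup E_i\subset\widehat E$. The $h_i$ define a map $h:E^+\to T$ on a slightly larger compact subsurface $E^+$.

\emph{Step 1. Handles over $\Int E$.} Foliate $N=T\times S^p$ by the spheres $\{z\}\times S^p$, and write $S^p=\R^p\cup\{\infty\}$. By general position there are disjoint embedded transversals
$$a=(s,y_a):\widehat E\to T\times\R^p,\qquad b=(h,y_b):E^+\to T\times\R^p.$$
For $|x|<\varepsilon$ and $\varepsilon$ small they have disjoint tubes
$$\alpha(e,x)=(s(e),y_a(e)+x),\qquad\beta(e,x)=(h(e),y_b(e)+x).$$
Delete $a(\widehat E)\cup b(E)$ from $N$ and attach the neck $\Int E\times S^{p-1}\times(-\varepsilon,\varepsilon)$ by
\begin{equation}
(e,u,r)\sim\alpha(e,-ru)\quad(r<0),\qquad(e,u,r)\sim\beta(e,r\bar u)\quad(r>0),
\end{equation}
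where $u\mapsto\bar u$ is a fixed reflection. Only the points with $r=0$ are new. We obtain a Hausdorff foliated manifold $N^\circ$ with oriented leaves. The projection $N\to T$ and the map $s$ on the neck form an atlas with transitions in $\Gamma$.

The tangent bundle of the leaves of $N^\circ$ has a spin structure to which the constant frame of $\R^p$ lifts. To see this, pull back the spin structures of $S^p$ and of $S^{p-1}\times(-\varepsilon,\varepsilon)$. In the constant frame, the leafwise derivatives of the gluing maps (1) do not depend on $e$. They lift to the spin bundles since $S^{p-1}$ is simply connected.

\emph{Step 2. Sliding the second foot.} We continue $b$, from a thin collar of $\partial E$, to a transversal $b:\widehat E\setminus E\to N^\circ$. Take a boundary circle of $E$, with its neighborhood $V$ and chain $v_0,\dots,v_n$. We may assume that these neighborhoods are disjoint in $\widehat E$. Cut $V\setminus E$ into concentric annuli
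$$V_n,\ W_n,\ V_{n-1},\ W_{n-1},\ \dots,\ W_1,\ V_0,$$
listed from $\partial E$ outwards, and fix $u\in S^{p-1}$.

On $W_k$ the transversal crosses the neck. If $v_{k-1}\to v_k$ through $h_j$, regard $v_{k-1}(e)$ as a point of $\Int E_j\subset\widehat E$ and put
$$b(e)=(v_{k-1}(e),u,r(e)),$$
where $r$ runs from $\varepsilon/2$ to $-\varepsilon/2$ across $W_k$. If $v_{k-1}\leftarrow v_k$, use $v_k(e)$ instead and let $r$ run the other way. In both cases $b(e)$ is a point of $N$ over $v_k(e)$ at the edge adjoining $V_k$, and over $v_{k-1}(e)$ at the edge adjoining $V_{k-1}$.

On $V_k$ put $b=(v_k,y)$, and on the rest of $\widehat E\setminus E$ put $b=(s,y)$. Here $y$ is a smooth map to $S^p$ which extends the germs already prescribed along the $W_k$ and near $\partial E$. It exists because $S^p$ is simply connected, and for generic $y$ the deleted surfaces are avoided. So $b$ is a transversal of $N^\circ$. Read in the atlas of Step 1, it differs from $s$ by elements of $\Gamma$. After a leafwise perturbation away from $\partial E$, it is a closed embedding in $N^\circ$ which misses $T\times\{\infty\}$.

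Near $\partial E$ the leaves are framed along $b$ by the constant frame. This frame lifts to the spin structure, and $\mathrm{Spin}(p)$ is connected and simply connected. So the frame extends over the surface $\widehat E\setminus E$. A leafwise exponential map then extends the tube $\beta$ over $\widehat E\setminus E$, after $\varepsilon$ is decreased.

\emph{Step 3. The remaining handles.} Outside the thin collar, $b(\widehat E\setminus E)$ is contained in a compact subset of $N^\circ$. Hence it meets $\{r=0\}$ only over the interior of some compact subsurface $E^-\subset\Int E$. For small $\varepsilon$, the punctured tubes $\alpha$ and $\beta$ over $\widehat E\setminus E^-$ are embedded, disjoint, and miss $b(\widehat E\setminus E)$. Delete $b(\widehat E\setminus E)$ from $N^\circ$ and attach
$$(\widehat E\setminus E^-)\times S^{p-1}\times(-\varepsilon,\varepsilon)$$
by (1), identifying it with the old neck over $\Int E\setminus E^-$. Again only points with $r=0$ are added. We get a Hausdorff foliated manifold $M$ with oriented leaves and no boundary.

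To check compactness, choose a compact subsurface $E'\subset\Int E$ with $E^-\subset\Int E'$. The set
$$M_1=(\widehat E\setminus\Int E')\times S^{p-1}\times[-\varepsilon/2,\varepsilon/2]$$
is compact. A point of $M\setminus M_1$ either lies in the old neck over $E'$ with $|r|\leq\varepsilon/2$, or lies in $N$ outside a fixed neighborhood of $a(\widehat E)\cup b(E)$. So $M\setminus M_1$ has compact closure in $N^\circ$. This closure misses $b(\widehat E\setminus E)$, because the punctured tube of radius $\varepsilon/2$ about that surface lies in $M_1$. Thus $M$ is compact.

\emph{Step 4. Holonomy.} Add the map $s$ on the new neck to the atlas. By Step 2 the transitions still lie in $\Gamma$. So the holonomy of $T=T\times\{\infty\}$ is contained in $\Gamma$. Deleting a closed transversal surface removes a discrete set from each leaf, and leafwise paths can avoid such a set. Hence every leaf meets $T$, and a path through the neck over $e\in\Int E_i$ realizes the germ of $h_i$ at $e$. The holonomy is therefore $\Gamma$.
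\end{proof}

When the $E_i$ have no boundary, this is the classical sum of foliations along closed transversals. We now show that critical points can be absorbed by adding contractions.

\begin{lem}
Let $Y$ be a closed Riemann surface, and let $\pi_1,\dots,\pi_l:Y\to\PP$ be holomorphic maps, nonconstant on each component and with no critical point common to all of them. Let $L\subset Y$ be a compact set containing no critical point of any $\pi_j$. Then there is a closed system on $Y\sqcup\PP$ which includes each $\pi_j$ with a domain containing $L$ in its interior. Its pseudogroup contains $z\mapsto z/2$ and the germs of the $\pi_j$ at all noncritical points, and all its orbits are dense.
\end{lem}

\begin{proof}
Let $c$ be a critical point of $\pi_j$, of local degree $d$. Choose a M\"obius coordinate $\zeta$ on $\PP$ vanishing at $\pi_j(c)$, and a local coordinate $w$ at $c$ with $\zeta\circ\pi_j=w^d$. Take $\rho$ so small that, for each fixed $j$, the discs $\{|w|\leq4\rho\}$ are disjoint from one another and from $L$. The system consists of:
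\begin{itemize}
\item each $\pi_j$, on the complement of its discs $\{|w|<\rho\}$;
\item for each pair $(j,c)$, the map $g:\zeta\mapsto2^{-d}\zeta$ on $\PP$ and the map $\tilde g:w\mapsto w/2$ on $\{|w|\leq3\rho\}$;
\item the map $z\mapsto z/2$ and two rotations of $\PP$ generating a dense subgroup of $SO(3)$.
\end{itemize}
Along $|w|=\rho$ a chain for $\pi_j$ is
$$w\ \leftarrow\ 2w\ \to\ \pi_j(2w)\ \to\ \pi_j(w),$$
with arrows $\tilde g,\pi_j,g$. Along $|w|=3\rho$ a chain for $\tilde g$ is
$$w\ \to\ \pi_j(w)\ \to\ \pi_j(w/2)\ \leftarrow\ w/2,$$
with arrows $\pi_j,g,\pi_j$. So the system is closed. The identity $\pi_j=g^n\circ\pi_j\circ\tilde g^{-n}$ supplies the germs of $\pi_j$ on $0<|w|<\rho$.

At each point of $Y$ some $\pi_j$ is noncritical. Therefore every orbit meets $\PP$. It is dense there because of the rotations, and then it is dense in $Y$ as well.
\end{proof}

Next we attach this system to the complement of an invariant set.

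\begin{cor}
Let $U\subset\PP$ be a compact subsurface and $K\subset\Int U$ a compact set. Let $h_1,\dots,h_r$ be algebraic maps without critical points, defined near $U$, with $h_i^{-1}(K)\cap U=K$. Suppose that a nonempty compact subsurface $A\subset\PP\setminus K$ satisfies
\begin{equation}
\partial U\cup\bigcup_ih_i(\partial U)\subset\Int A,\qquad\partial A\subset\Int U,\qquad h_1(\partial A)\subset\Int A.
\end{equation}
Then for each $m\geq5$ some foliation of a closed $m$-manifold has an embedded complete transversal $\PP$ whose holonomy $\Hol$ has the following properties.
\begin{enumerate}
\item[(i)] $\Hol$ contains the germs of the $h_i$ on $U$, and these generate all germs of $\Hol$ at points of $K$.
\item[(ii)] $\Hol$ contains every invertible germ with source and target in $\Int A$ which is an analytic continuation of some $h_i$.
\item[(iii)] Every orbit which meets $\Int A$ is dense in $A$.
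\end{enumerate}
\end{cor}

\begin{proof}
Let $X$ be the given sphere and $\phi:X\to X'$ the identity map to a second copy. Normalize the algebraic curves containing the graphs of the $h_i$. This gives a closed Riemann surface $Y$, maps $\pi_1,\pi_2:Y\to X'$, and holomorphic maps $\sigma_i$ from a neighborhood of $U$ to $Y$ with
$$\pi_1\circ\sigma_i=\phi,\qquad\pi_2\circ\sigma_i=\phi\circ h_i.$$
The compact set $L=\bigcup\sigma_i(\partial U\cup\partial A)$ contains no critical point of $\pi_1$ or $\pi_2$. Choose a meromorphic function $\pi_3$ on $Y$, nonconstant on each component, which is noncritical on $L$ and at the critical points of $\pi_1$. One gets it from any such function that is noncritical at these finitely many points, by a generic small perturbation of its pencil inside a very ample linear system. This works because $L$ has real dimension one.

Take the system of Lemma 2.5 on $Y\sqcup X'$. Enlarge it to a system on $X\sqcup Y\sqcup X'$ by adding the pairs $(U,h_i)$ and $(A,\phi)$. By (2), a chain for $h_i$ along $\partial U$ is
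$$z\ \to\ \phi(z)\ \leftarrow\ \sigma_i(z)\ \to\ \phi(h_i(z))\ \leftarrow\ h_i(z),$$
and a chain for $\phi$ along $\partial A$ is
$$z\ \to\ h_1(z)\ \to\ \phi(h_1(z))\ \leftarrow\ \sigma_1(z)\ \to\ \phi(z).$$
So Theorem 2.4 applies. Every orbit in $Y\sqcup X'$ meets $\phi(\Int A)$, hence $X$ alone is a complete transversal. Properties (ii) and (iii) come from Lemma 2.5. The only generators with source or target in $K$ are the $h_i$, and they preserve $K$. This gives (i).
\end{proof}

\section{\textmd{Proof of Theorem 1.1}}

Let $f$ have degree at least two, and let $\Omega=\PP\setminus J$ be its Fatou set. We use the following classical facts [5, 15]. The set $J$ is perfect, and the backward orbit of any point of $J$ is dense in $J$. If $\Omega$ is nonempty, it is dense. Every component of $\Omega$ is eventually mapped to an attracting basin, a parabolic basin or a rotation domain. The boundary of a rotation domain lies in the closure of the critical orbits. The basin of a cycle of parabolic petals contains a critical point.

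Suppose first that $f$ has a suspension, with holonomy $\Hol$. Then $J$ and $\Omega$ are $\Hol$-invariant. For a closed neighborhood $Q$ of the critical set, let $\Gamma_Q$ be generated by the germs of $f$ at points outside $Q$.

\begin{lem}
For some $Q$, the pseudogroup $\Hol$ is generated by $\Gamma_Q$ and a compact set $S=S^{-1}$ of germs with sources and targets in $\Omega$.
\end{lem}

\begin{proof}
Let $S_0=S_0^{-1}$ be a compact generating set, as in Lemma 2.2. Its germs with source in $J$ form a compact subset of $\Gamma_f$. As $Q$ shrinks, the open sets $\Gamma_Q$ increase to $\Gamma_f$. So this subset lies in some $\Gamma_Q$. Put $S=S_0\setminus\Gamma_Q$.
\end{proof}

\begin{lem}
No critical point of $f$ lies in $J$.
\end{lem}

\begin{proof}
Otherwise there is a point $z\in J\cap Q$ which is neither critical nor periodic. Put $O=\bigcup_{n\geq0}f^{-n}(z)$. For $x\neq z$ we have $x\in O$ if and only if $f(x)\in O$. So $O$ is $\Gamma_Q$-invariant. Since $O\subset J$, Lemma 3.1 shows that $O$ is $\Hol$-invariant. But the germ of $f$ at $z$ lies in $\Hol$, and $f(z)\notin O$.
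\end{proof}

\noindent\emph{Remark 1}: The pseudogroup $\Gamma_f$ itself is never compactly generated. A compact generating set would lie in some $\Gamma_Q$, and the same argument applies to any noncritical, nonperiodic $z\in Q$. So a suspension must have extra holonomy on $\Omega$.

\begin{lem}
The map $f$ has no parabolic cycle.
\end{lem}

\begin{proof}
Suppose that $B$ is the full basin of a cycle of attracting petals. It is open and closed in $\Omega$. The Fatou coordinate of a petal induces an open holomorphic map $\Phi:B\to\C/\Z$ with $\Phi\circ f=\Phi$. Its critical values are the images of the critical points of $f$ in $B$, so there are finitely many.

Call a germ $h\in\Hol$ at $z\in B$ good if $h(z)\in B$ and $\Phi\circ h=\Phi$ near $z$. Call it bad otherwise. Both conditions are open, by the identity theorem and the invariance of $\Omega$. Let $Z\subset\C/\Z$ be the set of values of $\Phi$ at sources of bad germs. Then $Z$ is open. Write a bad germ as a word in the generators of Lemma 3.1. Its first bad letter belongs to $S$, and $\Phi$ takes the same value at the source of this letter as at the source of the word. The bad germs in $S$ form a compact set, so $Z$ is compact. Since $\C/\Z$ is connected and noncompact, $Z$ is empty. Thus $\Hol$ preserves $B$ and $\Phi$.

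Let $c\in B$ be a critical point of $f$ and put $t_0=\Phi(c)$. Take a small disc $D$ about $t_0$ containing no other critical value of $\Phi$. Every component of $\Phi^{-1}(D)$ is a component of the preimage, under an iterate of $f$, of a lift of $D$ to the petal. It therefore maps properly onto $D$, with branching over $t_0$ only. So it has exactly one point over $t_0$, which we call its center. For $z\in\Phi^{-1}(D)$, let $\delta(z)$ be the local degree of $\Phi$ at the center $z^*$ of the component containing $z$. The function $\delta$ is locally constant, and
\begin{equation}
\delta(z)=(\deg_{z^*}f)\,\delta(f(z)).
\end{equation}

We claim that $\delta$ is $\Hol$-invariant on $\Phi^{-1}(t)$ for all $t$ close to $t_0$. A germ of $S$ with source over $t_0$ is invertible and preserves $\Phi$, so it preserves $\delta$. By compactness the same holds for the germs of $S$ with source over nearby $t$. By (3), the map $f$ changes $\delta$ only on the finitely many components centered at critical points of $f$. For $t$ close to $t_0$, their points over $t$ lie in $Q$. The claim now follows from Lemma 3.1.

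However, for $z\neq c$ close to $c$ the germ of $f$ at $z$ lies in $\Hol$, and (3) gives $\delta(f(z))<\delta(z)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 1.1]
Suppose that $f$ has a suspension. By Lemmas 3.2 and 3.3, each critical orbit converges to an attracting cycle or falls into a cycle of rotation domains. So the closure of the critical orbits is disjoint from $J$. It follows that there are no rotation domains, and $f$ is hyperbolic.

Conversely, let $f$ be hyperbolic. Remove from $\PP$ small open discs about the critical points, with disjoint closures in $\Omega$, and call the complement $U$. Choose a compact neighborhood $A_0\subset\Omega$ of the attracting cycles with $f(A_0)\subset\Int A_0$. The sets $A_n=f^{-n}(A_0)$ exhaust $\Omega$, and $A_{n-1}\subset\Int A_n$. Take $n$ so large that $A_{n-1}$ contains the closures of the removed discs and their images. Choose a compact subsurface $A\subset A_n$ with $A_{n-1}\subset\Int A$. Then $f(A)\subset\Int A$, and (2) holds with $r=1$, $h_1=f$ and $K=J$.

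Take the foliation of Corollary 2.6. Its holonomy contains the germs of $f$ on $U$ by (i), and those at the noncritical points of the removed discs by (ii). By (i) it has no germs on $J$ other than those of $\Gamma_f$. So it is a suspension of $f$.
\end{proof}

\begin{proof}[Proof of Corollary 1.2]
Use the suspension just constructed. The leaves through $J$ form a closed set. It is minimal, since backward orbits are dense in $J$ and contain no critical point. Every point of $\Omega$ enters $\Int A$ under iteration of $f$ without first passing through a critical point. By Corollary 2.6(iii), each $\Hol$-orbit in $\Omega$ is then dense in $\Omega$, hence in $\PP$.

Suppose that the foliation is transversely projective near the minimal set. Then a neighborhood of $J$ has a projective structure preserved by the germs of $f$ at the points of $J$. We follow the classical argument with Poincar\'e functions, which goes back to Ritt (see [16]). Take a repelling periodic point of period $n$ and multiplier $\lambda$. Let $P:\C\to\PP$ be its Poincar\'e function, so that $P$ is transcendental, $P'(0)\neq0$ and $P(\lambda\zeta)=f^n(P(\zeta))$.

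Near $0$ the pulled back projective structure is given by a quadratic differential $q(\zeta)d\zeta^2$ with $\lambda^2q(\lambda\zeta)=q(\zeta)$. Hence $q=0$. By the functional equation, $P$ is a projective local isomorphism at every point of $P^{-1}(J)$. So if $P(a)=P(b)\in J$, there is a M\"obius map $\tau$ with $\tau(a)=b$ and $P\circ\tau=P$. It fixes the essential singularity $\infty$.

The affine maps preserving $P$ form a group $\Lambda$ with discrete orbits, hence a discrete group of isometries. The induced map $\C/\Lambda\to\PP$ takes each value in $J$ at most once. By Picard's theorem it extends over the punctures, and it has degree one. So $f^n$ is a finite quotient of an affine map. Such a map is conjugate to a power map, to a Chebyshev polynomial up to sign, or to a Latt\`es map [16]. Only the power maps among these are hyperbolic. Thus $f$ has two exceptional points and is conjugate to $z^{\pm d}$.
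\end{proof}

For Theorem 1.3 we need to control the fundamental group. Call a leafwise loop contracting if its holonomy has derivative of modulus less than one.

\begin{lem}
Suppose that a foliation of a closed manifold $M$ has all leaves dense, an embedded transversal $X\cong\PP$ and a contracting loop. Then the contracting loops normally generate $\pi_1(M)$.
\end{lem}

\begin{proof}
As $X$ is simply connected, a path $a$ with both ends on $X$ has a class $[a]\in\pi_1(M)$. Classes of leafwise paths generate $\pi_1(M)$. To see this, cut a loop into arcs lying in the sets $O_i$ of Lemma 2.2, and push each arc into $X$ along the leaves.

Let $R$ be the normal subgroup generated by the contracting loops. Fix such a loop $\gamma$ based at $x_0\in X$, and a disc $\Delta\subset X$ about $x_0$ which it contracts. Let $a$ and $a'$ be leafwise paths from one point $y\in X$ to points of $\Delta$. After moving both slightly, we may assume that there is a leafwise path $b$ from $x_0$ to $y$. For large $n$, the holonomy of $ba$ followed by $n$ turns along $\gamma$ maps a small disc about $x_0$ into a compact subset of that disc. Its fixed point gives a contracting loop. Hence $[b][a][\gamma]^n\in R$. The same holds for $a'$, so $[a]\equiv[a']$ modulo $R$.

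This common class $\kappa(y)\in\pi_1(M)/R$ is locally constant on $X$. So it equals $\kappa(x_0)=1$. A leafwise path $a$ from $x\in X$ to $y\in X$ satisfies $[a]\kappa(y)=\kappa(x)$, and therefore $[a]\in R$.
\end{proof}

\begin{proof}[Proof of Theorem 1.3]
(a) Write the given germs as branches of $\pi_2\circ\pi_1^{-1}$ for maps $\pi_1,\pi_2:Y\to\PP$. Add a map $\pi_3$ which is noncritical at the critical points of $\pi_1$. Lemma 2.5 and Theorem 2.4 give a foliated closed manifold $M$ whose holonomy contains the germs, and to which Lemma 3.4 applies. Finitely many contracting loops normally generate $\pi_1(M)$, and we kill each of them.

Let $\gamma$ be such a loop. Linearize its holonomy as $z\mapsto e^\ell z$ on a transverse disc, with $\operatorname{Re}\ell<0$. Let $\gamma_z:[0,1]\to M$ be the nearby leafwise path from $z$ to $e^\ell z$. Map the annulus $|e^\ell|\rho\leq|z|\leq\rho$ to $M$ by $z\mapsto\gamma_z(\chi(|z|))$, where $\chi=0$ near the inner circle and $\chi=1$ near the outer one. This map descends to a transversal
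$$\mathbb T_\ell=\C/(2\pi i\Z+\ell\Z)\longrightarrow M,$$
which sends the period $2\pi i$ to a null-homotopic loop and the period $\ell$ to $\gamma^{\pm1}$. By general position we take these tori embedded, disjoint from one another and from the transversal sphere. Their normal bundles are trivial, since the leaves are oriented and each map factors through a circle up to homotopy.

Put $\ell'=4\pi^2/\ell$ and choose $\nu$ with $\nu^2=e^{\ell'}$. In $PSL_2(\C)$ the elements
$$x=\begin{pmatrix}0&\nu\\-\nu^{-1}&0\end{pmatrix},\qquad y=\begin{pmatrix}0&-1\\1&1\end{pmatrix}$$
have orders $2$ and $3$, and $xy$ has two fixed points, with multipliers $e^{\pm\ell'}$. Let $\Sigma$ be a closed oriented $p$-manifold with fundamental group $\Z_2*\Z_3$. For $p=3$ take $\R P^3\#L(3,1)$; for $p\geq4$ every finitely presented group occurs. Let $M'$ be the flat $\PP$-bundle over $\Sigma$ defined by $x$ and $y$.

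The class $xy$ normally generates $\pi_1(M')=\Z_2*\Z_3$. It is represented by a contracting loop, which gives a torus $\mathbb T_{\ell'}\subset M'$ as above. Every leaf of $M'$ meets this torus. Otherwise some orbit would consist of fixed points of $xy$. Then $y$, being of order three, would fix such a point. So would $x$, and $e^{\ell'}$ would be a root of unity.

Multiplication by $2\pi i/\ell$ is a biholomorphism $\mathbb T_\ell\to\mathbb T_{\ell'}$ which exchanges the two periods up to sign. Use it to sum $M$ and $M'$ along the tori, as in (1). The tori have codimension $p\geq3$. By van Kampen's theorem the fundamental group of the sum is
$$\big(\pi_1(M)/\langle\!\langle\gamma\rangle\!\rangle\big)*\big(\pi_1(M')/\langle\!\langle xy\rangle\!\rangle\big)=\pi_1(M)/\langle\!\langle\gamma\rangle\!\rangle.$$
After all the sums the manifold is simply connected, and the old holonomy persists. Each leaf enters the part coming from $M$ and is dense there. Since every leaf of the added parts meets a neck, each leaf is dense in those parts too.

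(b) Take generators $h_1,\dots,h_r$ of $G$ with $|h_1'(0)|>1$. Let $K=\{0\}$, let $U$ be a closed disc about $0$ near which all $h_i$ are injective, and let $A$ be the complement of a much smaller open round disc about $0$. Then (2) holds. By Corollary 2.6(i), the leaf through $0$ meets the complete transversal only at $0$. It is therefore compact, and its holonomy group is $G$.
\end{proof}

For instance, the group generated by $2z$ and $z+z^2$ occurs in (b). It contains the non-commuting germs $z+z^2$ and $z+2z^2$. So it contains germs tangent to the identity to two different orders $k\neq k'$. Their commutator has order of tangency $k+k'$, and by induction every derived subgroup contains two different orders. This holonomy group is thus not solvable.

If extra holonomy is allowed on $J$, Theorem 2.4 also reaches some non-hyperbolic Julia sets.

\begin{exa}
Let $f(z)=z^2+i$, whose Julia set is a dendrite. The point $f^2(0)=-1+i$ has period two and multiplier $\lambda=4+4i$. Let $\zeta$ be a linearizing coordinate there, and let $w$ be a coordinate at $0$ with $\zeta\circ f^2=w^2$. Choose $\mu$ with $\mu^2=\lambda$ and put $g(w)=w/\mu$. Then $f^4\circ g=f^2$, so $g$ preserves $J$.

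Form the system in the proof of Corollary 2.6 with $A=\{|z|\geq3\}\cup\{\infty\}$ and $U=\{|z|\leq6\}\setminus\{|w|<\rho\}$, where $\rho$ is small. Add the map $g$ on $\{|w|\leq|\mu|^2\rho\}$. The circles $|z|=3$ and $|z|=6$ have chains as before. Along $|w|=|\mu|^2\rho$ and $|w|=\rho$ use, respectively,
\begin{gather*}
w\to f(w)\to f^2(w)=f^4(g(w))\leftarrow\cdots\leftarrow g(w),\\
w\leftarrow\mu w\to f(\mu w)\to f^2(\mu w)=f^4(w)\leftarrow\cdots\leftarrow f(w).
\end{gather*}
So the system is closed. Applying the second chain repeatedly shows that its pseudogroup contains the germs of $f$ on $0<|w|<\rho$. Every orbit in $J$ contains a point outside the postcritical set, hence the whole backward orbit of that point. Thus the dendrite is the cross-section of a minimal set on a closed $5$-manifold.
\end{exa}

\noindent\emph{Remark 2}: The hypothesis $m\geq5$ is used in Theorem 2.4, to keep the sliding feet apart and to extend their framing. We do not know whether every hyperbolic rational map has a suspension on a closed $4$-manifold.

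\end{document}
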